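\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Homology of spherical linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral homology of the configuration space of a closed polygonal linkage on the $2$-sphere, for arbitrary bar lengths. The groups are free, and their ranks are given by an explicit count of inequalities between the lengths. We deduce a sharp bound for the total Betti number and a criterion for connectedness. The method, which makes the bars telescopic, also gives the Betti numbers of linkages in spheres of higher dimension.
\end{abstract}

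\maketitle

\section{Introduction}

A spherical linkage is a closed chain of $n$ geodesic bars on the unit sphere, hinged at their ends. The bars have prescribed lengths $\ell_1,\dots,\ell_n$ and may cross each other. The shapes of such a chain on $S^2$ form a compact space, which for generic lengths is a manifold of dimension $n-3$.

The same space describes a loop of $n$ revolute joints whose axes pass through one point, and the foldings of a paper cone along $n$ creases when self-intersections are allowed \cite{KM2}. Linkages in $S^3$ give moduli spaces of parabolic bundles of rank two on the projective line.

The Euclidean theory goes back to K.~Walker \cite{Wa} and is well developed. Betti numbers were found by A.~Klyachko \cite{Kl} for linkages in $\R^3$ and by M.~Farber and D.~Sch\"utz \cite{FS} for linkages in the plane; see also \cite{HK}. Sch\"utz \cite{Sch} studied linkages in $\R^d$ and obtained a closed formula for $d=5$. For $S^3$ the Betti numbers are known through algebraic geometry \cite{Ba}.

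The case of $S^2$ has remained less complete. M.~Kapovich and J.~Millson described the singular points \cite{KM2}. In \cite{KM3} they found the surgery which occurs when the length vector crosses a wall, and classified the spaces of equilateral pentagons. Y.~Kamiyama \cite{Kam} computed the Euler characteristic for equilateral polygons with an odd number of sides. The index of a surgery does not tell whether it creates or kills a homology class, and to our knowledge the Betti numbers for general $n$ and general lengths have not been found.

In this paper we determine the integral homology for all linkages on $S^2$, including those with singular configuration spaces (Theorem \ref{main}). It follows that the total Betti number is largest when all bars have length $\pi/2$ (Theorem \ref{bound}). We also compute the homology with coefficients in $\Z[1/2]$ for all linkages in even-dimensional spheres and for generic linkages in odd-dimensional spheres (Theorem \ref{high}). The $2$-torsion in higher dimensions is not determined here.

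Our method is related to the work of M.~Farber and V.~Fromm \cite{FF} on planar linkages with a telescopic leg. If one bar is allowed to vary in length, the rigid linkage appears in the boundary of a larger space, and the homology can be approached through an exact sequence. Their description of a two-bar arm as the double of an annulus, together with the involution exchanging the two sheets, has a counterpart in Lemma \ref{split} below. That lemma lets us make all bars but one telescopic, after which neighbouring legs cancel in pairs. The cancellation is an elementary equivariant form of the composition law for the kernels of S.~Guillermou, M.~Kashiwara and P.~Schapira \cite{GKS} which quantize the geodesic flow. We prove it directly.

\section{Configuration space of a spherical linkage}

Let $\rho$ be the geodesic distance on the unit sphere $S^d\subset\R^{d+1}$, where $d\ge2$. For $n\ge3$ and $\ell\in(0,\pi)^n$ put
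\[
M_d(\ell)=\{(p_0,\dots,p_{n-1});\ \rho(p_{i-1},p_i)=\ell_i,\ 1\le i\le n\}/\SO(d+1),
\]
where $p_i\in S^d$ and $p_n=p_0$. This is a compact semialgebraic set. We call $\ell$ \emph{generic} if no sum $\pm\ell_1\pm\dots\pm\ell_n$ lies in $2\pi\Z$, that is, if no configuration lies on a great circle. In that case $M_2(\ell)$ is a closed manifold of dimension $n-3$, see \cite{KM2,KM3}.

\begin{proposition}\label{moves}
Up to homeomorphism, $M_d(\ell)$ is unchanged if the lengths are permuted, or if two lengths $\ell_i,\ell_j$ are replaced by $\pi-\ell_i,\pi-\ell_j$.
\end{proposition}

\begin{proof}
If $\ell_i\ne\ell_{i+1}$ then $p_{i-1}\neq p_{i+1}$. Reflecting $p_i$ in the hyperplane orthogonal to $p_{i-1}-p_{i+1}$ interchanges the two lengths. Replacing $p_i$ by $-p_i$ changes them into their supplements. Both operations are continuous, invertible and equivariant.
\end{proof}

Write
\[
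r=\ell_n,\qquad \mu=\min(r,\pi-r).
\]
We say that $\ell$ is \emph{reduced} if $\ell_i\le\mu$ for all $i<n$. Proposition \ref{moves} brings any vector to this form: put last a length closest to $\pi/2$, and for each $i<n$ with $\ell_i>\pi/2$ replace $\ell_i,\ell_n$ by their supplements. From now on $\ell$ is reduced.

\section{Betti numbers of $M_d(\ell)$}

Two points at distance $r$ are joined by geodesics of lengths $r$, $2\pi-r$, $2\pi+r$, $4\pi-r,\dots$ We denote these numbers by
\[
\lambda_\nu=\lambda_\nu(r)=\begin{cases}\nu\pi+r,&\nu\text{ even},\\ (\nu+1)\pi-r,&\nu\text{ odd},\end{cases}\qquad \nu=0,1,2,\dots
\]
They satisfy
\begin{equation}\label{lam}
\lambda_{\nu+1}(r)=\pi+\lambda_\nu(\pi-r),\qquad \lambda_\nu\ge(2\nu+1)\mu .
\end{equation}
For $J\subset\{1,\dots,n-1\}$ let $\bar J$ be its complement in $\{1,\dots,n-1\}$ and put
\[
T_J=\sum_{i\in\bar J}\ell_i-\sum_{i\in J}\ell_i .
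\]
A pair $(J,\nu)$ is \emph{short} if $\lambda_\nu<T_J$ and \emph{median} if $\lambda_\nu=T_J$. Its \emph{weight} is $|J|+\nu$. Let $a_k$ and $c_k$ be the numbers of short and of median pairs of weight $k$. The vector $\ell$ is generic exactly when there are no median pairs.

\begin{lemma}\label{weight}
A short or median pair has weight at most $n-3$. A short pair of weight $n-3$ has $\nu=0$.
\end{lemma}

\begin{proof}
By (\ref{lam}), such a pair satisfies
\[
(2\nu+1)\mu\le T_J\le|\bar J|\,\mu-\sum_{i\in J}\ell_i .
\]
If the weight is at least $n-2$ then $|\bar J|\le\nu+1$. This forces $\nu=0$ and $J=\emptyset$, which contradicts $n\ge 3$. For a short pair of weight $n-3$ we get $2\nu+1<\nu+2$.
\end{proof}

Here is our main result.

\begin{theorem}\label{main}
For every reduced vector $\ell$, generic or not, and every $k$, the group $H_k(M_2(\ell);\Z)$ is free abelian of rank
\[
a_k+c_k+a_{n-3-k}.
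\]
\end{theorem}

For $d\ge3$ we need some polynomials which do not depend on $\ell$. Let $B(u,g)$ be the Gaussian binomial coefficient $\binom ug$ in the variable $t^4$, which is zero for $u<g$. Let $\gamma_g=2g^2+g+1$. Put $Q^m_0=1$, and for $u\ge0$ put
\begin{equation}\label{Q}
\begin{aligned}
Q^{2g+1}_{2u+1}&=t^{\gamma_g+2u}B(u,g), \qquad Q^{2g+1}_{2u+2}=t^{2g+1}Q^{2g+1}_{2u+1} &&(g\ge0),\\
Q^{2g}_{2u+1}&=t^{\gamma_g-1}(1+t^{2g})B(u,g)&&(g\ge1),\\
Q^{2g}_{2u+2}&=t^{\gamma_g-1}\bigl(B(u+1,g)+t^{2g}B(u,g)\bigr)&&(g\ge1).
\end{aligned}
\end{equation}

\begin{theorem}\label{high}
Let $d\ge3$, let $\ell$ be reduced, and write $Q_k=Q_k^{d-1}$. In both of the following cases $H_*(M_d(\ell);\Z[1/2])$ is free, with the stated Poincar\'e polynomial.

{\rm(a)} If $d$ is even and $\ell$ is arbitrary, the polynomial is
\[
\sum_{k=0}^{n-3}\bigl((a_k+c_k)\,Q_k+a_k\,t^{-1}Q_{n-2-k}\bigr).
\]

{\rm(b)} If $d$ is odd, $\ell$ is generic and $M_d(\ell)\ne\emptyset$, the polynomial is
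\[
1+t^{-1}Q_{n-2}+t^{-1}\sum_{k=1}^{n-3}a_k\,(Q_{n-2-k}-Q_k).
\]
\end{theorem}

The proofs are given in \S\ref{proofs}.

\section{Examples}

\begin{example}
Suppose that $\ell_1+\dots+\ell_n<2\pi$. Then $T_J<\lambda_1$ for all $J$, so only $\nu=0$ contributes. The pair $(J,0)$ is short exactly when $J\cup\{n\}$ is a short subset in the usual sense, and the $n$-th bar is a longest one. Theorem \ref{main} then has the same form as the planar formula of \cite{FS}. When the perimeter exceeds $2\pi$, the pair $(\emptyset,1)$ becomes short and gives an additional class in $H_1$.
\end{example}

\begin{example}\label{nonempty}
If $\ell_n>\ell_1+\dots+\ell_{n-1}$, then $M_d(\ell)$ is empty by the triangle inequality. Otherwise $a_0+c_0=1$. Theorem \ref{main} then shows that $M_2(\ell)$ is nonempty, and hence so is $M_d(\ell)$ for every $d$.
\end{example}

\begin{example}
Let $n=4$ and let all lengths be $\pi/2$. Then $a_0=1$, $a_1=c_0=0$ and $c_1=4$, so the Betti numbers of $M_2(\ell)$ are $1$ and $5$. This can be checked directly. The vertices $p_0,p_2$ are orthogonal to $p_1,p_3$, so $p_2=\pm p_0$ or $p_3=\pm p_1$. Each of these four conditions defines a circle, and each circle of the first kind meets each circle of the second kind once. The result is a connected graph with four vertices and eight edges.
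\end{example}

\begin{example}
Let $n=5$ and let all lengths be $\pi/2$. Then $a_0=1$, $a_1=5$ and $a_2=0$. For $d=2,3,4$ the Poincar\'e polynomials are
\[
1+10t+t^2,\qquad 1+6t^2+t^4,\qquad 1+t^5.
\]
The first is that of a surface of genus five, and the second is that of a quartic del Pezzo surface. The third agrees with the description of $M_4(\ell)$ as the double of a five-dimensional convex body of Gram matrices.
\end{example}

\section{Proof of Theorems \ref{main} and \ref{high}}\label{proofs}

We use sheaf cohomology with compact supports, see \cite{Iv}. The coefficient ring $\Lambda$ is $\Z$ if $d=2$ and $\Z[1/2]$ if $d\ge3$. Since $M_d(\ell)$ is a finite polyhedron, it suffices to prove the theorems for cohomology. All spaces below are locally compact and Hausdorff.

Besides the exact sequence of an open subset and its complement, we use the Leray spectral sequence $H^p_c(B;R^qf_!\Lambda)\Rightarrow H_c^{p+q}(Y)$ of a map $f:Y\to B$. The stalks of $R^qf_!\Lambda$ are the groups $H^q_c$ of the fibres. In particular:
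\begin{enumerate}
\item[(A)] if $H_c^*$ vanishes on every fibre, then $H^*_c(Y)=0$;
\item[(B)] if $f$ is proper with contractible fibres, then $f^*$ is an isomorphism on $H_c^*$.
\end{enumerate}
Recall also that $H^*_c(Y\times[0,\infty))=0$ for any $Y$.

\begin{lemma}\label{tools}
{\rm(a)} Let $m$ be odd and let $\tau$ be an involution of $Y$ preserving the fibres of $f:Y\to B$. Suppose that every fibre has the form $\R^m/\SO(j)$, where $\SO(j)$ rotates the last $j$ coordinates and $\tau$ is induced by $-\mathrm{id}$. The number $j$ may depend on the fibre. Then $\tau$ acts on $H_c^*(Y)$ by $-1$.

{\rm(b)} Let a compact group $L$ act orthogonally on a Euclidean space, and let $O'\subset O$ be nonempty invariant open convex sets. Then $H_c^*\bigl(((O-O')\times Z)/L\bigr)=0$ for every $L$-space $Z$.
\end{lemma}

\begin{proof}
(a) For $j\ge2$ the fibre is $\R^{m-j}\times[0,\infty)$, which has $H_c^*=0$. For $j\le1$ it is $\R^m$, and $\tau$ reverses its orientation. So $R^qf_!\Lambda$ vanishes for $q\ne m$, and $\tau$ acts on $R^mf_!\Lambda$ by $-1$.

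(b) The set $O'$ contains a fixed point, for instance the barycentre of an orbit. Each ray from this point meets $O-O'$ in a half-open interval or not at all. Apply (A) to the radial projection to $(S\times Z)/L$, where $S$ is the sphere of directions.
\end{proof}

We now allow three kinds of legs. The length of a \emph{rigid} leg equals a given number $a\in(0,\pi)$. The length of a \emph{closed} telescopic leg varies in $[0,a]$, and that of an \emph{open} telescopic leg varies in $[0,a)$. The configuration space of a cyclic chain of such legs is defined as before, as a quotient by $\SO(d+1)$. Two adjacent rigid legs can still be interchanged as in Proposition \ref{moves}.

\begin{lemma}\label{split}
Let $d$ be even and $0<a\le\min(r,\pi-r)$. Consider a linkage in which a rigid leg of length $a$ is followed by a rigid leg of length $r$. Let $M$ be its configuration space. Let $M^{\rm cl}$ and $M^{\rm op}$ be the spaces obtained by replacing the first of these legs by $[0,a]$ and by $[0,a)$. Then there are exact sequences
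\[
0\to H^q_c(M^{\rm cl})\to H_c^q(M)\to H_c^{q+1}(M^{\rm op})\to0 .
\]
\end{lemma}

\begin{proof}
The set $M^{\rm op}$ is open in $M^{\rm cl}$, with complement $M$. We must show that $H_c^*(M^{\rm op})\to H_c^*(M^{\rm cl})$ is zero.

Let $u,p,v$ be the consecutive vertices of the two legs, so that $\rho(p,v)=r$. Put $\delta=\rho(u,v)$, and let $E\subset M^{\rm cl}$ be the open set where $|\delta-r|<a$. By the triangle inequality $M^{\rm op}\subset E$. It is therefore enough to show that
\[
\iota:H_c^*(M^{\rm op})\to H_c^*(E)
\]
is zero.

On $E$ we have $0<\delta<\pi$, so $u$ and $v$ span a plane $\Pi$. As $p$ runs over the sphere of radius $r$ about $v$, the distance $\rho(u,p)$ has minimum $|\delta-r|<a$ and maximum $\min(\delta+r,2\pi-\delta-r)>a$. Hence the admissible positions of $p$ form a cap in this sphere, which is neither a point nor the whole sphere. Stereographic projection identifies the cap with a closed disc $D$ in $\Pi^\perp\cong\R^{d-1}$, compatibly with $\mathrm O(\Pi^\perp)$. The interior of $D$ corresponds to $M^{\rm op}$.

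Let $B$ be the space of the vertices other than $p$, subject to the remaining legs and to $|\delta-r|<a$, modulo $\SO(d+1)$. Forgetting $p$ gives a proper map $f:E\to B$. Its fibres are $D/\SO(j)$, where $\R^j\subset\Pi^\perp$ is the orthogonal complement of the remaining vertices. By (B), $f^*$ is an isomorphism.

If $d=2$, then $D$ is an arc. Its endpoint lying to the left of the oriented great circle from $u$ to $v$ defines a section of $f$. Restriction to this section is an isomorphism on $H_c^*$. The section avoids $M^{\rm op}$, so the restriction kills the image of $\iota$. Thus $\iota=0$.

If $d\ge4$, let $\tau$ be the involution of $E$ which reflects $p$ in $\Pi$. It preserves the fibres of $f$, so it acts trivially on $H^*_c(E)$. By Lemma \ref{tools}(a) it acts on $H^*_c(M^{\rm op})$ by $-1$. Hence $2\iota=0$, and $2$ is invertible in $\Lambda$.
\end{proof}

Next we treat linkages in which only one leg is rigid. Here $d\ge2$ and $r\in(0,\pi)$ are arbitrary. Fix $x,y\in S^d$ with $\rho(x,y)=r$. Let $V\cong\R^{d-1}$ be the orthogonal complement of $x$ and $y$, and let $G=\SO(V)$. For a $G$-space $Y$ and $k\ge0$ put
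\[
h_k^q(Y)=H_c^q\bigl((Y\times V^k)/G\bigr),\qquad A_k^q=H^q_c(V^k/G).
\]
Setting the last vector equal to zero gives \emph{restriction maps} $h^q_{k+1}\to h^q_k$ and $A^q_{k+1}\to A^q_k$.

For $s=(s_1,\dots,s_N)\in(-\pi,\pi)^N$ let $C_r(s)$ be the $G$-space of chains $x=p_0,p_1,\dots,p_N=y$ such that
\[
\rho(p_{i-1},p_i)\le s_i\ \text{ if } s_i\ge0,\qquad \rho(p_{i-1},p_i)<|s_i|\ \text{ if } s_i<0 .
\]
Thus negative entries stand for open legs. Consecutive vertices are never antipodal. Parallel transport along the chain therefore identifies each $T_{p_i}S^d$ with $\R\oplus V$, continuously and equivariantly.

\begin{lemma}\label{cancel}
Suppose that $s$ has adjacent entries $a\ge0$ and $-b<0$, in either order. Let $s'$ be obtained by replacing them with the single entry $a-b$. Then
\[
h_k^q(C_r(s))\cong\begin{cases}h_{k+1}^{q-1}(C_r(s')),&a\ge b,\\ h_k^q(C_r(s')),&a<b.\end{cases}
\]
\end{lemma}

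\begin{proof}
Let $p$ be the common vertex of the two legs. Let $u$ be the other end of the closed leg, let $v$ be the other end of the open leg, and put $\delta=\rho(u,v)$. Then $p$ ranges over $K\cap O$, where $K$ is the closed ball of radius $a$ about $u$ and $O$ is the open ball of radius $b$ about $v$. The map on $(C_r(s)\times V^k)/G$ which forgets $p$ has fibres $(K\cap O)/L$, where $L$ is a compact group fixing $u$ and $v$. We have
\[
O\subset K\iff\delta\le a-b,\qquad K\subset O\iff\delta<b-a .
\]

We claim that $H_c^*((K\cap O)/L)=0$ if neither inclusion holds. In that case $\delta>0$, so $K$ has a unique point farthest from $v$. This point is fixed by $L$, and it lies neither in $O$ nor in $S^d-K$. Stereographic projection from it turns $O$ and $S^d-K$ into open convex sets. Their intersection $O'$ is nonempty because $O\not\subset K$. Since $K\cap O=O-O'$, the claim follows from Lemma \ref{tools}(b).

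By (A) and the exact sequence, we may discard the part of $C_r(s)$ where neither inclusion holds. If $a\ge b$, the closed subset $\{\delta\le a-b\}$ remains. There $p$ ranges over all of $O$, so the exponential map and parallel transport identify this subset with $C_r(s')\times\R\times V$. If $a<b$, the open subset $\{\delta<b-a\}$ remains. It maps properly onto $C_r(s')$, and on the quotients the fibres $K/L$ are contractible. Now (B) applies.
\end{proof}

\begin{proposition}\label{tel}
Let $s$ have $j$ negative entries and sum $\sigma$. Then
\begin{equation}\label{telf}
h_k^{q+j}(C_r(s))\ \cong\bigoplus_{\lambda_\nu(r)\le\sigma}A^q_{k+j+\nu}\ \oplus\bigoplus_{\lambda_\nu(r)<-\sigma}A^{q+1}_{k+j-1-\nu},
\end{equation}
compatibly with the restriction maps.
\end{proposition}

\begin{proof}
In the second sum $\nu\pi<-\sigma<j\pi$, so the subscripts are nonnegative. We use induction on $N$, for all $r$ and $k$ at once. Every map used below comes from a construction which leaves the factor $V^k$ untouched, and new copies of $V$ are placed in front of it. This gives the compatibility with restriction.

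If $N=1$, then $C_r(s)$ is a point when $r\le\sigma$ or $r<-\sigma$, and is empty otherwise. This agrees with (\ref{telf}).

Let $N\ge2$. If $s$ has both negative and nonnegative entries, apply Lemma \ref{cancel}. It preserves $\sigma$. It either preserves $j$, $k$ and the degree, or lowers $j$ and the degree by one and raises $k$ by one. Both operations leave the right side of (\ref{telf}) unchanged. So the formula holds for all such mixed sequences of length $N$.

For the two remaining cases, let $Y$ be the space of chains $p_1,\dots,p_N=y$ subject only to the conditions given by $s_2,\dots,s_N$. Parallel transport from $y$ identifies $Y$ with a product of $N-1$ balls in $\R\oplus V$. Note that $\rho(-x,p_1)=\pi-\rho(x,p_1)$. The points $-x,y$ are at distance $\pi-r$ and define the same $V$ and $G$.

\emph{All entries are nonnegative.} If $s_1=0$, delete this entry and use induction. If $\sigma<r$, both sides of (\ref{telf}) vanish. So assume $s_1>0$ and $\sigma\ge r$. Then $C_r(s)$ is closed in $Y$, with complement
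\[
C'=C_{\pi-r}(s_1-\pi,s_2,\dots,s_N).
\]
Subdividing the shortest arc from $x$ to $y$ in the ratios $s_1:\dots:s_N$ gives a $G$-fixed point of $C_r(s)$. The balls forming $Y$ are closed, so by (B) restriction from $Y$ to this point is an isomorphism $h^q_k(Y)\cong A_k^q$. The exact sequence therefore splits, and
\[
h_k^q(C_r(s))\cong A_k^q\oplus h_k^{q+1}(C').
\]
The sequence defining $C'$ is mixed. It has one negative entry, and its sum is $\sigma-\pi\ge-(\pi-r)$. Hence
\[
h_k^{q+1}(C')\cong\bigoplus_{\lambda_\nu(\pi-r)\le\sigma-\pi}A^q_{k+1+\nu}.
\]
By (\ref{lam}), this is the sum of the terms of (\ref{telf}) with $\nu\ge1$. The summand $A^q_k$ is the term $\nu=0$.

\emph{All entries are negative.} If $-\sigma\le r$, both sides vanish, so assume $-\sigma>r$. Then $C_r(s)$ is open in $Y$, with complement
\[
C'=C_{\pi-r}(s_1+\pi,s_2,\dots,s_N).
\]
As before $C_r(s)$ contains a fixed point, and hence a small invariant open ball of $Y$. The balls forming $Y$ are now open. By Lemma \ref{tools}(b), extension by zero from the small ball to $Y$ is an isomorphism on $h^*_k$. The exact sequence again splits. Since $Y\cong\R^{N-1}\times V^{N-1}$, we get
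\[
h_k^{q+N}(C_r(s))\cong A^{q+1}_{k+N-1}\oplus h_k^{q+N-1}(C').
\]
The sequence defining $C'$ is mixed. It has $N-1$ negative entries, and its sum is $\sigma+\pi<\pi-r$. Hence
\[
h_k^{q+N-1}(C')\cong\bigoplus_{\lambda_\nu(\pi-r)<-\sigma-\pi}A^{q+1}_{k+N-2-\nu}.
\]
Another application of (\ref{lam}) gives (\ref{telf}).
\end{proof}

We return to the reduced vector $\ell$. For $J\subset\{1,\dots,n-1\}$ let $U_J=C_r(s)$, where $s_i=-\ell_i$ for $i\in J$ and $s_i=\ell_i$ for $i\in\bar J$. Then $U_J/G$ is the configuration space of the linkage whose legs are open for $i\in J$, closed for $i\in\bar J$, and rigid for $i=n$. Here $\sigma=T_J=-T_{\bar J}$, so Proposition \ref{tel} gives
\begin{equation}\label{UJ}
h_k^{q+|J|}(U_J)\cong\bigoplus_{\lambda_\nu\le T_J}A^q_{k+|J|+\nu}\ \oplus\bigoplus_{\lambda_\nu<T_{\bar J}}A^{q+1}_{k+n-2-(|\bar J|+\nu)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
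For the moment let $d$ be any even number. Arrange the bars in the order $\ell_1,r,\ell_2,\dots,\ell_{n-1}$ and apply Lemma \ref{split} to the first two. In each of the two resulting spaces, interchange the rigid legs $r$ and $\ell_2$, and apply the lemma to $\ell_2,r$. Continue in this way. The lemma applies at every step because $\ell$ is reduced.

After $n-1$ steps, $H^q(M_d(\ell))$ is expressed as an iterated extension of the groups $h_0^{q+|J|}(U_J)$, one for each $J$. If the groups $A^q_k$ are free, all these extensions split, and (\ref{UJ}) yields
\begin{equation}\label{even}
H^q(M_d(\ell))\cong\bigoplus_k\Bigl((A_k^q)^{a_k+c_k}\oplus(A^{q+1}_{n-2-k})^{a_k}\Bigr).
\end{equation}

For $d=2$ we have $V=\R$ and $G$ is trivial. So $A_k^q=\Z$ if $q=k$, and $A^q_k=0$ otherwise. Formula (\ref{even}) becomes the assertion of the theorem.
\end{proof}

For $d\ge3$ we need the groups $A_k^q$. They are essentially the cohomology groups of Kendall's shape spaces, which are known \cite{KBCL}. We include a short computation in the form we need. Write $A^q(m,k)=H_c^q((\R^m)^k/\SO(m);\Z[1/2])$.

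\begin{lemma}\label{shape}
The module $A^*(m,k)$ is free, with Poincar\'e polynomial $Q^m_k$. If $m$ is even and $k\ge1$, it lies in degrees $q\ge3$ with $q\equiv m/2\pmod 2$, and the restriction $A^*(m,k+1)\to A^*(m,k)$ is onto.
\end{lemma}

\begin{proof}
The cases $m=1$ and $k=0$ are clear. For $m\ge2$ and $k=1$ the quotient is a ray, so $A^*(m,1)=0=Q^m_1$. Let $m,k\ge2$ and argue by induction. Where the last vector is nonzero, we can rotate it onto a fixed ray. This part of the quotient is therefore $\R^k\times(\R^{m-1})^{k-1}/\SO(m-1)$, and we obtain an exact sequence
\[
\cdots\to A^{q-k}(m-1,k-1)\to A^q(m,k)\to A^q(m,k-1)\to\cdots
\]

Let $m$ be odd. Changing the sign of the last vector gives an involution of this sequence. It is trivial on $A^*(m,k-1)$. By Lemma \ref{tools}(a), applied to the map forgetting the last vector, it is $-1$ on $A^*(m,k)$. So the restriction vanishes, and the resulting short exact sequences split into eigenspaces. Hence $A^*(m,k)$ is free, and the Poincar\'e polynomials satisfy
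\begin{equation}\label{r1}
Q_k^m+t\,Q^m_{k-1}=t^kQ^{m-1}_{k-1}.
\end{equation}

Let $m$ be even. By (\ref{Q}), the exponents in $t^kQ^{m-1}_{k-1}$ are at least $3$ and congruent to $m/2$ modulo $2$. By induction the same is true of $Q^m_{k-1}$. So the connecting maps vanish, the restriction is onto, $A^*(m,k)$ is free, and
\begin{equation}\label{r2}
Q_k^m-Q^m_{k-1}=t^kQ^{m-1}_{k-1}.
\end{equation}

It remains to check that the polynomials (\ref{Q}) satisfy these recursions. Equation (\ref{r1}) follows by substitution. For $m=2g$, the left side of (\ref{r2}) equals
\[
t^{\gamma_g-1}\bigl(B(u,g)-B(u-1,g)\bigr)
\]
if $k=2u$, and $t^{2g}$ times this expression if $k=2u+1$. Now use
\[
B(u,g)-B(u-1,g)=t^{4(u-g)}B(u-1,g-1),\qquad\gamma_g=\gamma_{g-1}+4g-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Part (a) follows from (\ref{even}) and Lemma \ref{shape}.

For part (b), note that $a_0=1$ by Example \ref{nonempty}. Let $X\subset U_\emptyset$ be the compact set of chains in which every leg has its full length, so that $X/G=M_d(\ell)$. It is the complement of the union of the open sets $U_{\{i\}}$, and for $J\neq\emptyset$ we have $U_J=\bigcap_{i\in J}U_{\{i\}}$.

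On $(U_\emptyset\times V^k)/G$, let $\Lambda_J$ be the constant sheaf of $(U_J\times V^k)/G$, extended by zero. Form the complex $\mathcal K$ with $\mathcal K^{-j}=\bigoplus_{|J|=j}\Lambda_J$, whose differential is the alternating sum of the inclusions. It resolves the constant sheaf of $(X\times V^k)/G$, because its stalks elsewhere are augmented chain complexes of simplices. Removing an element from $J$ increases $T_J$, so the terms with $T_J\ge0$ form a subcomplex $\mathcal K'$. Put $\mathcal K''=\mathcal K/\mathcal K'$. Writing $h^q_k$ also for hypercohomology with compact supports, we have an exact sequence
\begin{equation}\label{les}
\cdots\to h_k^q(\mathcal K')\to h_k^q(X)\to h_k^q(\mathcal K'')\to h_k^{q+1}(\mathcal K')\to\cdots
\end{equation}

Filter $\mathcal K'$ and $\mathcal K''$ by $|J|$. By (\ref{UJ}), the first pages of the two spectral sequences in total degree $q$ are, respectively,
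\[
\bigoplus_i(A^q_{k+i})^{a_i}\qquad\text{and}\qquad\bigoplus_i(A^{q+1}_{k+n-2-i})^{a_i},\qquad 0\le i\le n-3.
\]
By Lemma \ref{shape}, each page lies in degrees of a single parity, at least $3$ for the first and at least $2$ for the second. The only exception is the term $A_0^0$, which occurs for $\mathcal K'$ when $k=0$. So both spectral sequences degenerate, and their limits are free. The restriction maps are onto in positive degrees on the first page. Therefore
\[
h^q_{n-2}(\mathcal K')\to h_0^q(\mathcal K')\quad\text{is onto for }q>0.
\]

On the other hand, the restriction $h^*_{n-2}(X)\to h_0^*(X)$ is zero. To see this, let $\phi:X\to V^{n-2}$ be the orthogonal projection of the vertices $p_1,\dots,p_{n-2}$ to $V$. It is equivariant, and it has no zeros because $\ell$ is generic. Hence the zero section of $X\times V^{n-2}$ extends to the proper equivariant map $(z,\theta)\mapsto(z,\theta\phi(z))$ on $X\times[0,\infty)$. So the restriction factors through $H_c^*(X/G\times[0,\infty))=0$.

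These two facts show that $h^q_0(\mathcal K')\to h_0^q(X)$ vanishes for $q>0$. Now (\ref{les}) gives $H^0(M_d(\ell))=\Lambda$ and, for $q>0$, exact sequences
\[
0\to H^q(M_d(\ell))\to h_0^q(\mathcal K'')\to h_0^{q+1}(\mathcal K')\to0 .
\]
Thus the cohomology is free, and counting ranks proves (b).
\end{proof}

\section{Equilateral spherical linkages}

Let $d=2$ and let all bars have length $\alpha\in(0,\pi)$. Put $\beta=\min(\alpha,\pi-\alpha)$. Let $\epsilon=1$ if $n$ is odd and $\alpha>\pi/2$, and let $\epsilon=0$ otherwise. The reduced vector is $(\beta,\dots,\beta)$ if $\epsilon=0$, and $(\beta,\dots,\beta,\pi-\beta)$ if $\epsilon=1$.

In both cases $T_J=(n-1-2|J|)\beta$. For each integer $w\ge1$ with $w\equiv\epsilon\pmod2$ we have $\lambda_{w-1}=w\pi-\beta$ and $\lambda_w=w\pi+\beta$. A pair of weight $k$ with $\nu=w-1$ or $\nu=w$ is short exactly when
\begin{equation}\label{eq}
w(\pi-2\beta)<(n-2-2k)\beta .
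\end{equation}
There are $\binom{n-1}{k+1-w}+\binom{n-1}{k-w}=\binom n{k+1-w}$ such pairs. If $\epsilon=0$, the pairs with $\nu=0$ must be added. Hence
\[
a_k=\sum_w\binom n{k+1-w}+\begin{cases}\binom{n-1}k,&\text{if }\epsilon=0\text{ and }2k<n-2,\\0,&\text{otherwise},\end{cases}
\]
where $w$ runs over the positive solutions of (\ref{eq}) with $w\equiv\epsilon\pmod 2$. The number $c_k$ is given by the same expression, with both strict inequalities replaced by equalities. With Theorem \ref{main}, this gives the homology for all $n$ and $\alpha$.

For $n=5$ we find a surface of genus $4$ if $\alpha<2\pi/5$, of genus $5$ if $2\pi/5<\alpha<2\pi/3$, and of genus $0$ if $2\pi/3<\alpha<4\pi/5$; compare \cite{KM3}.

For $\alpha=\pi/2$ put $S_k=\sum_{j\le k}\binom{n-1}j$. Then $a_k=S_k$ for $2k<n-2$ and $c_k=S_k$ for $2k=n-2$, and all other $a_k,c_k$ vanish. For $n=2g+1$ the alternating sum of the Betti numbers is $(-1)^{g+1}2^{2g-1}$, in agreement with \cite[Theorem F]{Kam}. This linkage has the largest homology.

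\begin{theorem}\label{bound}
For every $\ell\in(0,\pi)^n$, the sum of the Betti numbers of $M_2(\ell)$ is at most
\[
(n-1)\binom{n-2}{\lfloor n/2\rfloor-1}.
\]
Equality holds when all lengths are $\pi/2$.
\end{theorem}

The bound is asymptotic to $2^{n-1}\sqrt{n/2\pi}$. For planar linkages the total Betti number is always less than $2^{n-1}$, see \cite{FS}.

\begin{proof}
We use Katona's intersection theorem \cite{Kat}. It states that, among families of subsets of $\{1,\dots,n\}$ in which any two members share at least $e\ge1$ elements, the following family has the largest size:
\begin{itemize}
\item $\{K;\ |K|\ge(n+e)/2\}$, if $n+e$ is even;
\item $\{K;\ |K-\{n\}|\ge(n+e-1)/2\}$, if $n+e$ is odd.
\end{itemize}

We may assume that $\ell$ is reduced. For each $\nu$ define
\[
\mathcal F_\nu=\{\bar J;\ \lambda_\nu<T_J\}\ \cup\ \{\bar J\cup\{n\};\ \lambda_\nu\le T_J\}.
\]
By Theorem \ref{main}, the total Betti number is $\sum_\nu|\mathcal F_\nu|$. For any $I,J\subset\{1,\dots,n-1\}$ we have
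\[
T_I+T_J=2\sum_{i\in\bar I\cap\bar J}\ell_i-2\sum_{i\in I\cap J}\ell_i\le2\mu\,|\bar I\cap\bar J| .
\]
If $T_I,T_J\ge\lambda_\nu$, then (\ref{lam}) gives $|\bar I\cap\bar J|\ge2\nu+1$. If one of the two inequalities is strict, it gives $|\bar I\cap\bar J|\ge2\nu+2$. So any two members of $\mathcal F_\nu$ share at least $2\nu+2$ elements.

When all lengths are $\pi/2$, the inequality $\lambda_\nu\le T_J$ reads $|\bar J|\ge n/2+\nu$, and similarly for the strict inequality. Then $\mathcal F_\nu$ is exactly Katona's family with $e=2\nu+2$. So this vector maximizes every $|\mathcal F_\nu|$. For it, each $J$ with $T_J>0$ contributes $2T_J/\pi$ members in all, and the total is
\[
\frac12\sum_{j}|n-1-2j|\binom{n-1}j=(n-1)\binom{n-2}{\lfloor n/2\rfloor-1}.\qedhere
\]
\end{proof}

\section{The disconnected case}

We finish with the spherical counterpart of a theorem of Kapovich and Millson \cite{KM1} on planar linkages.

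\begin{proposition}
Let $\ell$ be reduced, with $\ell_1\le\dots\le\ell_{n-1}$. Then $M_2(\ell)$ has more than one component if and only if
\begin{equation}\label{disc}
\ell_{n-2}+\ell_{n-1}>\ell_1+\dots+\ell_{n-3}+\ell_n .
\end{equation}
In that case it is homeomorphic to the disjoint union of two tori of dimension $n-3$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, the number of components is $a_0+c_0+a_{n-3}$, and $a_0+c_0\le1$. If there are several components, then some short pair has weight $n-3$. By Lemma \ref{weight} it has the form $(J,0)$ with $|\bar J|=2$. Among such sets, $T_J$ is largest for $\bar J=\{n-2,n-1\}$. This gives (\ref{disc}).

Conversely, assume (\ref{disc}) and put $\sigma=\ell_1+\dots+\ell_{n-3}$. The bars $n,1,\dots,n-3$ form an open chain, whose shapes form a torus of dimension $n-3$. The distance $\delta$ between its ends satisfies
\[
\delta\le r+\sigma<\ell_{n-2}+\ell_{n-1}\le\pi
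\]
and
\[
\delta\ge r-\sigma>2r-\ell_{n-2}-\ell_{n-1}\ge\ell_{n-1}-\ell_{n-2}.
\]
So every shape of the chain can be closed up by the two remaining bars in exactly two ways. The two resulting triangles are nondegenerate, depend continuously on the chain, and have opposite orientations. Hence $M_2(\ell)$ is a trivial double cover of the torus.
\end{proof}

\end{document}
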